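# The Forecast Horizon of Mean-Field Interacting Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ interacting diffusions up to time $T$ and ask how far beyond $T$ their empirical law can be predicted. When the drift is known, prediction is possible for a time of order at least $\log N$. We prove that when the Hölder external force and interaction force are unknown, $T$ is fixed and $d\ge3$, the minimax forecast horizon has exact order $\log\log N$. For Gevrey-smooth pairwise kernels and $T$ up to a small power of $N$, its exact order is $\log(T+\log N)$. Both results follow from two-sided bounds on the minimax forecast error. The upper bounds are attained by plug-in maximum likelihood and need no identifiability condition. The lower bounds use explicit McKean–Vlasov solutions that hide a coupling during observation and reveal it shortly afterwards.

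## 1. Introduction

Interacting particle systems model swarms, coupled oscillators, opinion formation and the training of wide neural networks. There is now a detailed theory of estimating their drift from trajectories. A main reason to estimate the drift is to predict what the system will do next, and this paper determines how far ahead that is possible.

On the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, consider
$$
dX_t^i=K\mu_t^N(X_t^i)\,dt+dW_t^i,\qquad \mu_t^N=\frac1N\sum_{j=1}^N\delta_{X_t^j},\qquad K\nu(x)=\int K(x,y)\,\nu(dy). \tag{1}
$$
The $W^i$ are independent Brownian motions, the $X_0^i$ are i.i.d. with law $\mu_0$, and the kernel $K:\mathbb T^d\times\mathbb T^d\to\mathbb R^d$ is unknown. We observe $\mathcal X_T=\{X_t^i:i\le N,\ t\le T\}$ with $T\ge1$. The mean-field limit of (1) is the McKean–Vlasov equation
$$
\partial_t\mu=\tfrac12\Delta\mu-\operatorname{div}(\mu\,K\mu). \tag{2}
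$$
We write $S_t^K\nu$ for its solution started at $\nu$.

### 1.1 Forecast risk and forecast horizon

Let $\mathcal W$ be the 1-Wasserstein distance. For a class $\mathcal K$ of kernels, the minimax risk at lead time $h$ and the forecast horizon at tolerance $\varepsilon$ are
$$
\mathcal R(h)=\inf_{\hat\nu}\ \sup_{K\in\mathcal K,\ \mu_0}\mathbb E\,\mathcal W(\hat\nu,\mu_{T+h}^N),\qquad H_\varepsilon=\inf\{h\ge0:\mathcal R(h)>\varepsilon\}.
$$
The infimum defining $\mathcal R$ is over probability measures $\hat\nu$ computed from $\mathcal X_T$.

We study two classes. The first is the external-interaction force model of Yao, Chen and Yang (2022):
$$
\mathcal H^\alpha(B)=\Big\{K(x,y)=G(x)+F(x-y):\ \|G\|_{C^\alpha},\|F\|_{C^\alpha}\le B,\ \int F=0\Big\},\qquad\alpha\ge1.
$$
The second is a Gevrey ball of general pairwise kernels:
$$
\mathcal G(B)=\Big\{K:\ \sum_{k\in\mathbb Z^{2d}}|\widehat K_k|\exp(|k|_1^{1/3})\le B\Big\}.
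$$

### 1.2 Related work

Della Maestra and Hoffmann (2022) and Yao et al. (2022) obtained optimal rates for the drift along the observed flow. In particular, the constrained maximum likelihood estimator (MLE) of the latter has error $N^{-\alpha/(d+2\alpha)}$ in the seminorm
$$
\|D\|_E^2=\int_0^T\!\!\int|D\mu_t|^2\,d\mu_t\,dt,\qquad\mu_t=S_t^K\mu_0 .
$$
This seminorm does not involve times after $T$.

One route to prediction is to recover the kernel itself. This is an ill-posed problem, and its rates can be logarithmic (Belomestny et al., 2024). Polynomial rates have been proved under conditions on the Fourier transform of the initial or invariant law (Amorino et al., 2025, 2026; Nickl et al., 2025; Castre and Nickl, 2026), or under coercivity and related identifiability conditions (Lu et al., 2019; Li et al., 2021; Inoue and Kalise, 2026). Lu et al. (2019) bound the trajectory error on the training interval and examine later times numerically. We know of no earlier minimax result on forecasting (1).

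For chaotic signals, entropy restricts the horizon to the logarithm of the record length (Viswanath et al., 2011). For functions bounded in a strip, analytic continuation loses digits exponentially with distance (Trefethen, 2020; see also Demanet and Townsend, 2019). Our upper bound uses this classical principle. Its extremal functions depend explicitly on time, so they do not give lower bounds for an autonomous equation. Our replacement is related in spirit to the polynomials that are small on exponential curves studied by Coman and Poletsky (2003).

### 1.3 Our contributions

We show that forecasting at a polynomial rate is always possible at a fixed lead time, even if $K$ is not identifiable from the mean-field flow (Theorem 1). The exponent decays exponentially in the lead time, and we prove that no method avoids this. The horizon in the model of Yao et al. is therefore of order $\log\log N$ (Theorem 2). Longer observation is exponentially more useful than a larger population: on $\mathcal G(B)$ the horizon is of order $\log(T+\log N)$ (Theorem 3).

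The lower bounds face three obstacles.

First, perturbations of (2) grow at most exponentially, so a dormant unstable mode only limits the horizon to $\log N$. We need a signal that rises from below $N^{-1/2}$ to order one in time $\log\log N$. We construct it as a holomorphic function along a linear flow on $\mathbb T^2$ (Lemma 8).

Second, the signal has to be produced by a pairwise interaction with bounded derivatives. We use travelling profiles whose Fourier coefficients decay only geometrically (Lemma 7).

Third, for large $T$ the system must wait, in spite of its fluctuations, until observation ends. We hold it in a saddle-node bottleneck at a cost polynomial in $T$ (Lemma 9).

### 1.4 Notation

Lebesgue measure on tori is normalised, and $\|\cdot\|_2$ is the $L^2$ norm. We put $s=d+2$ and write $\|\cdot\|_-$ for the norm of $H^{-s}(\mathbb T^d)$. The set $\mathrm{Lip}(B)$ consists of the kernels with $|K|\le B$ and $|K(x,y)-K(x',y')|\le B(|x-x'|+|y-y'|)$. Both classes above lie in $\mathrm{Lip}(CB)$. Positive constants $c,C$ may change from line to line and never depend on $N$ or $h$.

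## 2. Plug-in Maximum Likelihood Forecast

For a kernel $D$ put
$$
Q(D)=\sum_{i=1}^N\int_0^T|D\mu_t^N(X_t^i)|^2dt .
$$
By Girsanov's theorem, the log-likelihood of a candidate $K'$ is
$$
L_T(K')=\sum_{i=1}^N\int_0^T\langle K'\mu_t^N(X_t^i),dX_t^i\rangle-\tfrac12Q(K').
$$
Let $\mathcal K_\eta\subset\mathcal K$ be a finite $\eta$-net in the supremum norm. We define
$$
\hat K\in\operatorname*{argmax}_{K'\in\mathcal K_\eta}L_T(K'),\qquad \hat\nu_h=S_h^{\hat K}\mu_T^N,\qquad \mathcal E=1+NT\eta^2+\log|\mathcal K_\eta| .
$$
Thus $\hat\nu_h$ runs the fitted equation forward from the last observed configuration, and $\mathcal E$ measures the complexity of the fit.

## 3. Forecast Rates and Horizons

**Theorem 1 (Error of the plug-in forecast).** *Let $d\ge1$ and $\mathcal K\subset\mathrm{Lip}(B)$. There are $c,C$, depending only on $d$ and $B$, such that for all $K\in\mathcal K$, all $\mu_0$, and all $N\ge2$, $T\ge1$, $h\ge0$,*
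$$
\mathbb E\,\mathcal W(\hat\nu_h,\mu_{T+h}^N)\le Ce^{Ch}\min\Big\{(\mathcal E/N)^{ce^{-Ch}},\ (\mathcal E/T)^{1/2}+(\mathcal E/N)^c\Big\}.
$$

We make three remarks.

1. The first bound comes from the mean-field flow and the second from the fluctuations around it. Neither assumes identifiability, ergodicity or weak interaction.
2. The first mechanism applies to any estimator. By Lemmas 4 and 5, if $K'\in\mathrm{Lip}(B)$ and $\|K'-K\|_E\le\epsilon$, then $\mathcal W(S_h^{K'}\mu_T,\mu_{T+h})\le Ce^{Ch}\epsilon^{ce^{-Ch}}$. The error bound of Yao et al. for their MLE thus becomes a forecast guarantee.
3. If $K$ is known, the forecast $S_h^K\mu_T^N$ has error at most $Ce^{Ch}N^{-c}$ by Lemma 4. The horizon is then at least $c\log N$.

### 3.1 Hölder external and interaction forces

**Theorem 2 (Fixed observation time).** *Fix $d\ge3$, $\alpha\ge1$ and $T\ge1$, and let $\mathcal K=\mathcal H^\alpha(B)$ with $B\ge B_0(\alpha)$. There are positive constants $c,C,h_0,\gamma$ such that, for large $N$ and $h_0\le h\le\gamma\log N$,*
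$$
c\,N^{-Ce^{-ch}}\ \le\ \mathcal R(h)\ \le\ Ce^{Ch}N^{-ce^{-Ch}} .
$$
*Consequently, for every sufficiently small fixed $\varepsilon>0$,*
$$
H_\varepsilon\asymp\log\log N\qquad(N\to\infty).
$$

The number of particles needed to predict $h$ time units ahead is therefore doubly exponential in $h$. The lower bound holds even if the forecaster is given $\mu_0$, $G$, and all of $F$ except the coefficient of one sine mode.

### 3.2 Long observation

**Theorem 3 (Joint dependence on $N$ and $T$).** *Fix $d\ge3$ and let $\mathcal K=\mathcal G(B)$ with $B\ge B_0$. There are positive constants $c,C,h_0,\gamma$, independent of $T$, such that for large $N$, $1\le T\le N^\gamma$ and $h_0\le h\le\gamma\log N$,*
$$
c\min\big\{1,\ e^{ch}\,T^{-C}N^{-Ce^{-ch}}\big\}\ \le\ \mathcal R(h)\ \le\ Ce^{Ch}\,T^{-c}N^{-ce^{-Ch}} .
$$
*Consequently there is $\gamma'>0$ such that, for every sufficiently small fixed $\varepsilon>0$,*
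$$
H_\varepsilon\asymp\log(T+\log N)\qquad(N\to\infty),
$$
*uniformly over $1\le T\le N^{\gamma'}$.*

For forecasting, $N$ particles are thus worth about $\log N$ units of observation time. At $T=N^{\gamma'}$ the horizon has reached the order $\log N$.

**Remark (Scope).** The upper bounds in both theorems hold for all $d\ge1$, $B>0$ and $h\ge0$. The constants in the exponents are not matched. As usual in minimax theory, the least favourable kernels depend on $N$, $T$ and $h$. Some lower bound on $B$ is needed, since weak interactions make (2) contracting. We do not settle the lower bounds for $d\le2$, or the horizon on $\mathcal H^\alpha(B)$ when $T$ grows with $N$.

## 4. Proof of Theorem 1

Lemmas are proved in the appendix. The first one collects standard facts.

**Lemma 4 (Standard estimates).** *Let $K\in\mathrm{Lip}(B)$ and $\mu_t=S_t^K\nu$.*

*(a) If $\mu_t'$ are the marginals of a diffusion with unit noise and drift $K\mu_t'+\psi_t$, with $\psi$ bounded, then*
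$$
\mathcal W(\mu_t,\mu_t')\le e^{2Bt}\mathcal W(\nu,\mu_0')+\int_0^te^{2B(t-\tau)}\!\int|\psi_\tau|\,d\mu_\tau'\,d\tau .
$$

*(b) If the $X_0^i$ in (1) are independent, possibly deterministic, with average law $\nu$, then $\mathbb E\|\mu_t^N-\mu_t\|_-^2\le Ce^{Ct}/N$. Also $\mathcal W(\nu,\nu')\le C\|\nu-\nu'\|_-^{1/s}$ for all probability measures, so $\mathbb E\,\mathcal W(\mu_t^N,\mu_t)\le Ce^{Ct}N^{-1/(2s)}$.*

*(c) A diffusion on $\mathbb T^d$ with unit noise and drift bounded by $B$ has a density in $[c,C]$ at every time $t\ge1/2$.*

We may assume $\mathcal E\le N$, since otherwise the theorem is trivial. Write $D=\hat K-K$.

**Step 1: basic inequality.** For a fixed $D'=K'-K$ we have $L_T(K')-L_T(K)=M(D')-\frac12Q(D')$. Here $M(D')$ is the terminal value of a martingale with quadratic variation $Q(D')$, so $\mathbb E\exp(\frac12M(D')-\frac18Q(D'))\le1$. By Jensen's inequality, the maximum of $\frac12M-\frac18Q$ over the net has mean at most $\log|\mathcal K_\eta|$. Moreover
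$$
\tfrac18Q(D)=\big[\tfrac12M(D)-\tfrac18Q(D)\big]-\tfrac12\big[L_T(\hat K)-L_T(K)\big].
$$
Comparing $\hat K$ with the net point nearest to $K$ gives $\mathbb E[L_T(\hat K)-L_T(K)]\ge-\frac12NT\eta^2$. Hence
$$
\mathbb E\,Q(D)\le8\mathcal E. \tag{3}
$$

**Step 2: pass to a mean-field flow.** Put $\bar\mu_t=S_t^K\mu_{T-1}^N$ and $\epsilon^2=\int_{1/2}^1\|D\bar\mu_t\|_2^2\,dt$. The map $\nu\mapsto\int|D\nu|^2d\nu$ is $C$-Lipschitz for $\mathcal W$, uniformly over $D\in\mathrm{Lip}(2B)$. Lemma 4(b,c) and (3) give
$$
\mathbb E\epsilon^2\le \frac CN\,\mathbb EQ(D)+C\int_{1/2}^1\mathbb E\,\mathcal W(\mu_{T-1+t}^N,\bar\mu_t)\,dt\le C(\mathcal E/N)^{1/(2s)}. \tag{4}
$$
Let $Z=\sup_{1\le t\le1+h}\|D\bar\mu_t\|_2$. The flow $\bar\mu$ has drift $\hat K\bar\mu-D\bar\mu$. Lemma 4(a), applied to $\hat K$, and Lemma 4(c) yield
$$
\mathcal W(\hat\nu_h,\bar\mu_{1+h})\le Ce^{Ch}\big(\mathcal W(\mu_T^N,\bar\mu_1)+Z\big).
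$$
Two further uses of Lemma 4(b) give
$$
\mathbb E\,\mathcal W(\hat\nu_h,\mu_{T+h}^N)\le Ce^{Ch}\big(N^{-1/(2s)}+\mathbb EZ\big). \tag{5}
$$

**Step 3: bound $Z$ by analytic continuation.** Equation (2) is quadratic in $\mu$, so its solutions are analytic in time however rough $K$ is.

**Lemma 5 (Extrapolation).** *Let $K\in\mathrm{Lip}(B)$, $|D|\le2B$ and $\mu_t=S_t^K\nu$. If $\epsilon^2=\int_{1/2}^1\|D\mu_t\|_2^2dt$, then $\|D\mu_t\|_2\le C\epsilon^{ce^{-Ct}}$ for all $t\ge1$.*

This lemma is deterministic, so it applies to our random $D$ and $\bar\mu$. With (4), (5) and Jensen's inequality it proves the first bound.

**Step 4: bound $Z$ by fluctuations.** Write $D^\circ(x,y)=D(x,y)-\int D(x,y')\,dy'$.

**Lemma 6 (Fluctuations reveal the kernel).** *If $D'$ is deterministic, $|D'|\le2B$ and $N\|D'^\circ\|_2^2\ge C$, then*
$$
\mathbb P\big(Q(D')\le cT\|D'^\circ\|_2^2\big)\le e^{-cT}.
$$

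By a union bound over the net, $\|D^\circ\|_2^2\le C/N+CQ(D)/T$ outside an event of probability $e^{\mathcal E-cT}$. If $\mathcal E\le cT/2$, this probability is at most $C/T$, and (3) gives
$$
\mathbb E\|D^\circ\|_2^2\le C(\mathcal E/T+1/N).
$$
If $\mathcal E>cT/2$, the same bound is trivial.

By Lemma 4(c), $\|D\bar\mu_t-\int D(\cdot,y)dy\|_2\le C\|D^\circ\|_2$ for all $t\ge1/2$. Comparing any $t\ge1$ with times in $[1/2,1]$ gives $Z\le C\epsilon+C\|D^\circ\|_2$. With (4) and (5), this proves the second bound. ∎

## 5. Proof of the Lower Bounds in Theorems 2 and 3

It suffices to treat $d=3$. For $d>3$, let the remaining coordinates be independent Brownian motions and project the forecast onto $\mathbb T^3$.

**Step 1: two-point inequality.** Take two kernels and a common $\mu_0$. Let $P_0,P_1$ be the laws of $\mathcal X_T$, let $\mathcal A$ be an event determined by $\mathcal X_T$, and let $\nu^0,\nu^1$ be deterministic probability measures. The triangle inequality gives, also for randomised forecasts,
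$$
2\mathcal R(h)\ge(P_0\wedge P_1)(\mathcal A)\,\mathcal W(\nu^0,\nu^1)-\sum_{j=0,1}\mathbb E_j\big[1_{\mathcal A}\mathcal W(\mu_{T+h}^N,\nu^j)\big]. \tag{6}
$$
By Girsanov's theorem, $\mathrm{KL}(P_0\|P_1)=\frac12\mathbb E_0Q(K^1-K^0)$. We also use $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$ (Tsybakov, 2009, Chapter 2).

**Step 2: a self-sustaining profile.** For functions $\rho,U$ on $\mathbb T$, and $x,\theta$ in $\mathbb T^2$ or $\mathbb T^3$, write $\rho_\theta(x)=\prod_j\rho(x_j-\theta_j)$ and $\mathbf U(x)=\sum_jU(x_j)$.

**Lemma 7 (Profile).** *There are a smooth even probability density $\rho>0$, an even function $U$, and $r\in(0,1)$ with the following properties.*

*(i) $U*\rho=\log\rho+\mathrm{const}$, $\ |\widehat U_k|\le C|k|2^{-\sqrt{|k|}}$, and $\widehat\rho_k\ge cr^{|k|}$.*

*(ii) On mean-zero functions on $\mathbb T^3$ with inner product $\int\zeta\zeta'/\rho_\theta$, the self-adjoint operator*
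$$
\mathsf M\zeta=\zeta-\rho_\theta\Big(\mathbf U*\zeta-\int\rho_\theta\,\mathbf U*\zeta\Big)
$$
*has kernel $\operatorname{span}\{\partial_j\rho_\theta\}$, and $\mathsf M\ge c$ on the orthogonal complement.*

Fix $\beta=1+\log(1/r)$. Let $\phi$ be a real function on $\mathbb T^2$ or $\mathbb T^3$ that extends holomorphically to the strip $\{\max_j|\operatorname{Im}\theta_j|<\beta\}$, with $|\phi|\le M$ there. Define $\phi^\sharp$ by $\widehat{\phi^\sharp}_k=\widehat\phi_k/\prod_j\widehat\rho_{k_j}$. Since $|\widehat\phi_k|\le Me^{-\beta|k|_1}$,
$$
\int\phi^\sharp\rho_\theta=\phi(\theta),\qquad|\widehat{\phi^\sharp}_k|\le CMe^{-|k|_1}. \tag{7}
$$
Every such function of the profile's position is therefore a smooth linear statistic of the population.

**Step 3: a hidden signal.**

**Lemma 8 (Hidden signal).** *There is a constant $C_1$ such that, for every real $m\ge4$, there is a positive function $f_m$ on $\mathbb T^2$, holomorphic and bounded by $e^{-m}$ on the strip, with*
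$$
f_m(z,z/m)\le\exp(-e^{m/(2\beta)})\ \ (0\le z\le m/2),\qquad f_m(z,z/m)\ge e^{-C_1m}\ \ (m\le z\le2m).
$$

Put $n=\lceil e^{-m/(2\beta)}\log N\rceil$, $f=f_m^n$ and $\vartheta=N^{-C_1me^{-m/(2\beta)}}$. Then $|f|\le e^{-m}$ on the strip, and
$$
f(z,z/m)\le1/N\ \ (0\le z\le m/2),\qquad f(z,z/m)\ge e^{-C_1m}\vartheta\ \ (m\le z\le2m). \tag{8}
$$
Below, $m\asymp h$ is large and no constant depends on $m$. In particular $\vartheta\ge N^{-Ce^{-ch}}$.

**Step 4: the lower bound in Theorem 2.** Let $m=(T+h)/3$, and take $h_0$ so large that $m\ge2T$. Write $x=(y,w)\in\mathbb T^2\times\mathbb T$ and $v=(1,1/m)$. For $\delta\in[0,1]$ put
$$
q(y,w)=1+\delta f^\sharp(y)\cos w .
$$
By (7), $q\ge1/2$ for large $m$. Define
$$
G=\tfrac12\nabla\log q+\Big(v,\ -\frac{\delta\,(v\cdot\nabla f^\sharp)\sin w}{q}\Big),\qquad F^\lambda(y,w)=\big(\tfrac12\nabla\mathbf U(y),\ -\lambda\sin w\big).
$$
We compare $\lambda=0$ with $\lambda=\Lambda$, a constant chosen below, from the common initial density $\rho_0(y)q(y,w)$. All derivatives of these forces are bounded uniformly in $m,N,\delta$. Both kernels therefore lie in $\mathcal H^\alpha(B_0(\alpha))$. Denote the two solutions of (2) by $\mu^0$ and $\mu^1$.

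*The first solution is explicit.* We claim that
$$
\mu_t^0(y,w)=\rho_{vt}(y)\,q(y,w).
$$
The $y$-marginal of this density is $\rho_{vt}$. By Lemma 7(i), its drift is $\frac12\nabla\log\mu_t^0+\big(v,-\delta(v\cdot\nabla f^\sharp)\sin w/q\big)$. The first term cancels the Laplacian in (2). What remains to check is
$$
-q\,v\cdot\nabla\rho_{vt}+v\cdot\nabla_y(\rho_{vt}q)-\delta\rho_{vt}(v\cdot\nabla f^\sharp)\cos w=0,
$$
which holds. By (7),
$$
A_t^0:=\int e^{iw}d\mu_t^0=\tfrac\delta2f(t,t/m),\qquad\int\sin^2w\,d\mu_t^0=\tfrac12 .
$$

*The data do not separate the kernels.* The two drifts differ by at most $\Lambda|\int e^{iw}d\mu_t^N|$. For $t\le T$ we have $A_t^0\le1/N$ by (8). Lemma 4(b) then gives $\mathrm{KL}(P_0\|P_1)\le C$, and so $1-\mathrm{TV}\ge c$. These constants depend on $T$.

*The solutions separate.* Let $\delta>0$. The flow $\mu^1$ is symmetric under $w\mapsto-w$. Its additional drift is therefore $-\Lambda A_t\sin w$ in the direction $w$, where $A_t=\int\cos w\,d\mu_t^1$. Let $G_w$ be the last component of $G$. Choose $C_0$, independent of $\Lambda$, that bounds the Lipschitz constant of $G_w\sin w$ and twice that of the kernel with $\lambda=0$. Lemma 4(a) gives
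$$
\mathcal W(\mu_t^0,\mu_t^1)\le J_t:=\Lambda\int_0^te^{C_0(t-\tau)}|A_\tau|\,d\tau .
$$
Testing (2) against $\cos w$ shows that $a=A-A^0$ satisfies
$$
\dot a=-\tfrac12a+\Lambda A\int\sin^2w\,d\mu^1-\int G_w\sin w\,d(\mu^1-\mu^0).
$$
Initially $A>0$ and $a=J=0$. As long as $A>0$ and $J\le1/4$, we have $\int\sin^2w\,d\mu^1\ge1/4$, and hence
$$
\dot a\ge-\tfrac12a+\tfrac\Lambda4A-C_0J,\qquad\dot J=C_0J+\Lambda A .
$$
Fix $\Lambda\ge\max(72C_0+4,\,8C_1)$ and put $Y=a-J/8$. Since $A\ge a$,
$$
\dot Y\ge\big(\tfrac\Lambda8-\tfrac12\big)a-\tfrac98C_0J\ge\big(\tfrac\Lambda8-\tfrac12\big)Y .
$$
Thus $Y\ge0$, which forces $A\ge A^0>0$. So $A$ cannot vanish before $J$ reaches $1/4$, and until then
$$
a\ge J/8,\qquad\dot J\ge\tfrac\Lambda8J+\Lambda A^0. \tag{9}
$$

Suppose that $J_{3m}\le1/4$ when $\delta=1$. Then (8) and (9) give
$$
J_{3m}\ge e^{\Lambda m/8}\int_m^{2m}A_t^0\,dt\ge\vartheta/2 .
$$
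Otherwise we choose $\delta\in(0,1)$ with $J_{3m}=1/4$. This is possible because $J_{3m}$ is continuous in $\delta$ and vanishes at $\delta=0$, where $w$ stays uniform. In both cases
$$
\mathcal W(\mu_{T+h}^0,\mu_{T+h}^1)\ge a_{3m}\ge\vartheta/32 .
$$

Apply (6) with $\mathcal A$ the whole space and $\nu^j=\mu_{T+h}^j$. Lemma 4(b) yields
$$
\mathcal R(h)\ge c\vartheta-Ce^{Ch}N^{-1/(2s)}.
$$
For large $h_0$ we have $\vartheta\ge N^{-1/(8s)}$. For small $\gamma$ the last term is then negligible, which proves the lower bound in Theorem 2.

**Step 5: waiting for a long time.** We turn to Theorem 3. From now on, constants do not depend on $T$.

For a vector field $v$ on $\mathbb T^3$, bounded and holomorphic on the strip, define
$$
K^v(x,y)=\tfrac12\nabla\mathbf U(x-y)+v^\sharp(y).
$$
Then $K^v\rho_\theta=\frac12\nabla\log\rho_\theta+v(\theta)$. Hence $\rho_{\theta(t)}$ solves (2) whenever $\dot\theta=v(\theta)$.

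Write $\theta=(z,u,p)$, fix $\Lambda=5(C_1+1)$, and set
$$
v^\delta=\omega\cdot\Big(1,\ \frac1m,\ -\Lambda\cos u\sin p-\delta f(z,u)\Big),\qquad\omega=\sigma+1-\sin p,
$$
with $\sigma\in(0,1]$ and $\delta\in[0,1]$. We compare $K^0=K^{v^0}$ with $K^1=K^{v^\delta}$. By Lemma 7(i) and (7), both lie in $\mathcal G(B_0)$. The initial law is $\rho_{\theta_*}$, where $\theta_*=(0,0,\pi/2)$.

Let $\theta^0(t)$ be the orbit of $v^0$ from $\theta_*$, lifted to $\mathbb R^3$. Since $\dot z=\omega>0$, we can use $z$ as a parameter along it:
$$
u=z/m,\qquad\tan\frac{p^0(z)}2=e^{-\Lambda m\sin(z/m)},\qquad\omega=\sigma+1-\operatorname{sech}\big(\Lambda m\sin(z/m)\big).
$$
Thus $\omega\asymp\sigma+z^2$ on $[0,1]$ and $\omega\asymp1$ on $[1,3m]$.

There is a unique $\sigma\in(0,1)$ with $\int_0^1dz/\omega=T$. It depends continuously on $m$ and satisfies $\sigma\asymp T^{-2}$. The function $m\mapsto\int_1^{3m}dz/\omega$ is then continuous and comparable to $m$. For $h\ge h_0$ we can therefore choose $m\asymp h$ so that
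$$
z(T)=1,\qquad z(T+h)=3m .
$$
We also record that
$$
\int_0^T(\sigma+z(t))\,dt\le C\int_0^1\frac{\sigma+z}{\sigma+z^2}\,dz\le C\log(2T). \tag{10}
$$

**Lemma 9 (Tracking).** *Under the kernel $K^0$,*
$$
\sup_{t\le T}\mathbb E\|\mu_t^N-\rho_{\theta^0(t)}\|_-^2\le(2T)^C/N .
$$

For $t\le T$, (7) and (8) give
$$
|(K^1-K^0)\mu_t^N|\le3\delta/N+C\delta\|\mu_t^N-\rho_{\theta^0(t)}\|_- .
$$
Hence $\mathrm{KL}(P_0\|P_1)\le\delta^2(2T)^C$. It follows that $\mathrm{TV}\le1/4$ for all $\delta\le\delta_0:=cT^{-C}$.

**Step 6: separation after time $T$.** Let $\theta^\delta(t)$, $t\ge T$, be the lifted orbit of $v^\delta$ with $\theta^\delta(T)=\theta^0(T)$. It too is a graph $(z,z/m,p^\delta(z))$, and $|dp^\delta/dz|\le\Lambda+1$. The gap $g=p^0-p^\delta$ satisfies
$$
g'=-\Lambda\cos(z/m)\,(\sin p^0-\sin p^\delta)+\delta f(z,z/m),\qquad g(1)=0 .
$$
As $f>0$, we have $g\ge0$.

On $[\pi m/2,3m]$ we have $\cos(z/m)\le0$ and, for large $m$, $0<p^0\le1/4$. Whenever $g\le1/4$ on this interval, $\sin p^0-\sin p^\delta\ge g/2$. At such points $g'\ge\delta f$, and if $z\ge2m$ also $g'\ge\Lambda g/5$. In particular, $g$ cannot fall below $1/4$ after reaching it. By (8),
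$$
g(2m)\ge\min\{\tfrac14,\ \delta e^{-C_1m}\vartheta\},\qquad g(3m)\ge\min\{\tfrac14,\ \delta e^m\vartheta\}.
$$

Since $p^\delta$ is Lipschitz in $z$, we get $|\theta^\delta(T+h)-\theta^0(T+h)|\ge c\,g(3m)$ in $\mathbb R^3$. Take $\delta=\delta_0$ if this distance is then at most one. Otherwise decrease $\delta$, by continuity, until it equals one. In either case it is also the distance on the torus.

Let $\nu^0=\rho_{\theta^0(T+h)}$ and $\nu^1=\rho_{\theta^\delta(T+h)}$, so that $\nu^j=S_h^{K^j}\rho_{\theta^0(T)}$. Comparing first Fourier coefficients gives
$$
\mathcal W(\nu^0,\nu^1)\ge c\min\{1,\ \delta_0e^m\vartheta\}\ge c\min\big\{1,\ e^{ch}T^{-C}N^{-Ce^{-ch}}\big\}. \tag{11}
$$

**Step 7: conclude.** Let $\mathcal A=\{\mathcal W(\mu_T^N,\rho_{\theta^0(T)})\le N^{-1/(4s)}\}$. For small $\gamma$, Lemmas 9 and 4(b) give $P_0(\mathcal A)\ge3/4$. Hence $(P_0\wedge P_1)(\mathcal A)\ge1/2$.

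By the Markov property at time $T$ and Lemma 4(a,b), each subtracted term in (6) is at most $Ce^{Ch}N^{-1/(4s)}$. For large $h_0$ and small $\gamma$, the right side of (11) is at least $cN^{-1/(8s)}$ and dominates these terms. This proves the lower bound in Theorem 3. ∎

Appendix C derives the upper bounds and the statements about $H_\varepsilon$.

## Appendix A. Proof of Lemmas for the Upper Bound

**Proof of Lemma 4.** Part (a) follows from synchronous coupling and Gronwall's lemma.

For (b) we use the coupling of Sznitman (1991). Let $\bar X^i$ have drift $K\mu_t$ and the same starting point and noise as $X^i$. These processes are independent, with average law $\mu_t$. Let $\tilde\mu_t^N$ be their empirical law. Given $\bar X_t^i$, the vector $K(\tilde\mu_t^N-\mu_t)(\bar X_t^i)$ is an average of independent bounded centred terms, up to an error $O(1/N)$. Therefore
$$
\mathbb E|K(\tilde\mu_t^N-\mu_t)(\bar X_t^i)|^2\le C/N. \tag{12}
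$$
Gronwall's lemma gives $N^{-1}\sum_i\mathbb E|X_t^i-\bar X_t^i|^2\le Ce^{Ct}/N$. So the $k$-th Fourier coefficient of $\mu_t^N-\mu_t$ has second moment at most $Ce^{Ct}(1+|k|^2)/N$. The weighted sum converges because $2s-2>d$.

Mollifying a Lipschitz test function at scale $a\le1$ gives $\mathcal W(\nu,\nu')\le Ca+Ca^{1-s}\|\nu-\nu'\|_-$. Optimising in $a$ completes (b).

For (c), the transition density of Brownian motion with bounded drift has two-sided Gaussian bounds on bounded time intervals, with constants depending only on $d$ and $B$ (Aronson, 1968). Periodise these bounds and apply them on $[t-\frac12,t]$. ∎

**Proof of Lemma 5.** We first extend $\mu_t$ to complex times by the usual Picard iteration (cf. Henry, 1981). For $|\arg z|<\pi/4$, the periodic heat kernel satisfies $\|p_z\|_{L^1}\le C_d$ and $\|\nabla p_z\|_{L^1}\le C_d|z|^{-1/2}$. Consider
$$
\mu_z=p_z*\nu-z\int_0^1\operatorname{div}\big(p_{(1-a)z}*(\mu_{az}K\mu_{az})\big)\,da
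$$
for bounded holomorphic $L^1$-valued functions on $\Sigma=\{|\arg z|<\pi/4,\ 0<|z|<\tau_0\}$.

The bilinear term has norm at most $CB\sqrt{\tau_0}$. For small $\tau_0=\tau_0(d,B)$, the right side is a contraction on the ball of radius $2C_d$. The same contraction at real times shows that the fixed point extends $S_t^K\nu$.

We may restart at any real time, with the same $\tau_0$, because $\mu_t$ is a probability measure. The extensions agree on overlaps by the identity theorem. Hence $z\mapsto D\mu_z\in L^2$ is holomorphic and bounded by $C$ on a half-strip
$$
\Omega=\{\operatorname{Re}z>1/4,\ |\operatorname{Im}z|<c\}.
$$

By Cauchy's estimate this map is $C$-Lipschitz on $[1/2,1]$, so its norm there is at most $C\epsilon^{2/3}$. Let $\varpi$ be the harmonic measure of $[1/2,1]$ in $\Omega\setminus[1/2,1]$. The function $\log\|D\mu_z\|_2$ is subharmonic and bounded above, so
$$
\|D\mu_t\|_2\le C\epsilon^{2\varpi(t)/3}.
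$$
The function $\varpi$ is positive and continuous on $[1,2]$. Harnack's inequality along a chain of $O(t)$ discs gives $\varpi(t)\ge ce^{-Ct}$ for all $t\ge1$. This proves the lemma for $\epsilon\le1$, and the case $\epsilon>1$ is trivial. ∎

**Proof of Lemma 6.** We combine a change of measure, as in Lacker (2018), with a blockwise small-ball argument, as in Simchowitz et al. (2018). Write $D$ for $D'$, and put $\upsilon(x)=\int|D^\circ(x,y)|^2dy$ and $\Upsilon=\int\upsilon=\|D^\circ\|_2^2$.

Fix any initial configuration. Let $P$ be the law of (1) on $[0,1]$, and let $\bar P$ be the law of the independent particles from the proof of Lemma 4(b). By (12), $\mathrm{KL}(\bar P\|P)\le C$.

Work under $\bar P$ at a time $t\in[1/2,1]$. The positions are independent with densities in $[c,C]$. Let $I=\{1,\dots,\lfloor N/2\rfloor\}$ and condition on $(X_t^i)_{i\in I}$. The vector $V=(D\mu_t^N(X_t^i))_{i\in I}$ has the form $a+\sum_{j\notin I}\xi_j$, where $a$ is fixed and the $\xi_j$ are independent and centred, with $|\xi_j|^2\le C/N$. The lower bound on the densities gives
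$$
\mathsf v:=\sum_{j\notin I}\mathbb E|\xi_j|^2\ge\frac cN\sum_{i\in I}\upsilon(X_t^i).
$$
Before conditioning, the right side has mean at least $c\Upsilon$ and variance at most $C\Upsilon/N$. If $N\Upsilon$ is large enough, Chebyshev's inequality gives $\mathsf v\ge c\Upsilon\ge1/N$ with probability at least $1/2$.

On this event, the conditional moments satisfy
$$
\mathbb E|V|^2=|a|^2+\mathsf v,\qquad\mathbb E|V|^4\le C(|a|^4+\mathsf v^2+\mathsf v/N)\le C(\mathbb E|V|^2)^2 .
$$
The Paley–Zygmund inequality yields $\bar P(|V|^2\ge c\Upsilon)\ge c$.

By Fubini's theorem, the set of $t\in[1/2,1]$ at which $|V|^2\ge c\Upsilon$ has expected length at least $c$. So it has length at least $c/2$ with probability at least $c$. Thus
$$
\mathcal B=\Big\{\sum_i\int_0^1|D\mu_t^N(X_t^i)|^2dt\ge c\Upsilon\Big\}
$$
satisfies $\bar P(\mathcal B)\ge c$. The inequality $\bar P(\mathcal B)\log(1/P(\mathcal B))\le\mathrm{KL}(\bar P\|P)+\log2$ now gives $P(\mathcal B)\ge c$, uniformly in the initial configuration.

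By the Markov property, the number of the $\lfloor T\rfloor$ unit blocks on which $\mathcal B$ occurs dominates a binomial variable with success probability $c$. Chernoff's bound finishes the proof. ∎

## Appendix B. Proof of Lemmas for the Lower Bounds

**Proof of Lemma 7.** For $\kappa>0$ small and $0\le r\le\kappa/2$, let
$$
V(x)=\kappa\sum_{k\ge1}r^{k-1}\cos kx,\qquad\rho=e^V/Z,\qquad \widehat U_k=\widehat V_k/\widehat\rho_k,
$$
where $Z$ normalises $\rho$. Then $U*\rho=V$.

*(i)* We have $e^V=E(e^{ix})E(e^{-ix})$ with $E(\xi)=\exp\big(\frac{\kappa\xi}{2(1-r\xi)}\big)$. The Taylor coefficients of $E$ are nonnegative and $E(0)=1$. Hence, for $1\le j\le k$,
$$
Z\widehat\rho_k\ge\frac{(\kappa/2)^j}{j!}\binom{k-1}{j-1}r^{k-j},\qquad\text{while}\qquad\widehat V_k=\frac\kappa2r^{k-1}. \tag{13}
$$
Taking $j=1$ gives $\widehat\rho_k\ge cr^k$. Next, $\binom{k-1}{j-1}\ge k^{-1}(k/j)^j$, $j!\le j^j$ and $r\le\kappa/2$ imply $0\le\widehat U_k\le Zk(j^2/k)^j$. For $k\ge4$, the choice $j=\lfloor\sqrt k/2\rfloor$ gives $\widehat U_k\le Ck2^{-\sqrt k}$.

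*(ii)* By translation we may take $\theta=0$. Write $\mathsf M=I-\mathsf A$, where $\mathsf A$ is compact and self-adjoint. Differentiating $\mathbf U*\rho_0=\log\rho_0+\mathrm{const}$ shows that $\mathsf A\,\partial_j\rho_0=\partial_j\rho_0$ for $j=1,2,3$.

At $r=0$, $\rho$ is a von Mises density and $U=2\widehat U_1\cos x$. This is the Kuramoto model, whose spectral gap is due to Bertini et al. (2010); we check what we need directly. The nonzero eigenvalues of $\mathsf A$ are $2\widehat U_1\operatorname{Var}_\rho(\sin)$ and $2\widehat U_1\operatorname{Var}_\rho(\cos)$, each with multiplicity three. The first equals one, because $\partial_j\rho_0=-\kappa\rho_0\sin x_j$. The second is smaller when $\kappa$ is small, because
$$
\operatorname{Var}_\rho(\sin)-\operatorname{Var}_\rho(\cos)=(\mathbb E_\rho\cos x)^2-\mathbb E_\rho\cos2x=\kappa^2/8+O(\kappa^4).
$$

Fix such a $\kappa$ and let $r\downarrow0$. Then $\rho$ converges uniformly and $\widehat U_1$ converges. By (13) with $j=2$, $\sup_{k\ge2}\widehat U_k\le4Zr/\kappa\to0$. After conjugation to $L^2(dx)$ by $\zeta\mapsto\zeta/\sqrt{\rho_0}$ and extension by zero, $\mathsf A$ therefore converges in operator norm. For small $r>0$ at most three eigenvalues exceed $1-c$, and we have already found three equal to one. Fix such an $r$. ∎

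**Proof of Lemma 8.** Let
$$
\chi(z)=1-\exp\big(-e^{m/\beta}\operatorname{sech}(z/\beta)\big).
$$
For $|\operatorname{Im}z|\le\beta$ we have $\operatorname{Re}\operatorname{sech}(z/\beta)>0$ and $|\operatorname{sech}(z/\beta)|\le4e^{-|\operatorname{Re}z|/\beta}$. Therefore
$$
|\chi(z)|\le\min\{2,\ 4e^{(m-|\operatorname{Re}z|)/\beta}\},\qquad\sum_{l\in\mathbb Z}|\chi(z+2\pi l)|\le Cm .
$$
Define
$$
\Phi(z,u)=\prod_{l\in\mathbb Z}\Big[1-\chi(z+2\pi l)\cos\Big(u-\frac{z+2\pi l}m\Big)\Big].
$$
The product converges locally uniformly on the strip. It is holomorphic and $2\pi$-periodic in each variable. The product, and any subproduct, is bounded by $e^{C'm}$ for a constant $C'$. At real points $0<\chi<1$, so $\Phi>0$. Set $f_m=e^{-(C'+1)m}\Phi$.

On the line $u=z/m$, the factor of index $l$ equals $1-\chi(z+2\pi l)\cos(2\pi l/m)$. For $0\le z\le m/2$, the factor $l=0$ is
$$
1-\chi(z)\le\exp(-e^{(m-z)/\beta})\le\exp(-e^{m/(2\beta)}).
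$$
This proves the upper bound.

Now let $m\le z\le2m$. We treat three groups of factors.

- The factor $l=0$ is at least $e^{-2}$.
- For $0<2\pi|l|\le4m$, the factor is at least $\min\{1,1-\cos(2\pi l/m)\}\ge c(l/m)^2$. By Stirling's formula, the product of these factors is at least $e^{-Cm}$.
- For $2\pi|l|>4m$, the factor is at least $1-\chi(z+2\pi l)\ge\exp(-2e^{(3m-2\pi|l|)/\beta})$. The product of these factors is at least $c$.

Together they give the lower bound. ∎

**Proof of Lemma 9.** We iterate over unit time steps, as in Bertini et al. (2014) and Luçon and Poquet (2021). Write $K=K^0$, $\mu_t=\rho_{\theta^0(t)}$ and $\mu_*=\rho_{\theta_*}$. Let $v_*$ be the field $v^0$ with $\sigma$ replaced by zero, and let $K^*=K^{v_*}$. Both $v_*$ and its derivative vanish at $\theta_*$.

*The linearised semigroup is bounded.* The density $\mu_*$ is stationary for $K^*$. On mean-zero functions, the linearisation of (2) at $\mu_*$ is
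$$
\mathcal L\zeta=\tfrac12\operatorname{div}\big(\mu_*\nabla(\mathsf M\zeta/\mu_*)\big)-\ell(\zeta)\cdot\nabla\mu_*,\qquad\ell(\zeta)=\int v_*^\sharp\zeta ,
$$
with $\mathsf M$ taken at $\theta_*$. By (7), $\ell(\partial_j\mu_*)=-\partial_jv_*(\theta_*)=0$. Lemma 7(ii) therefore gives $|\ell(\zeta)|\le C\|\mathsf M\zeta\|_2$, and so $\|\mathcal L\zeta\|_{H^{-2}}\le C\|\mathsf M\zeta\|_2$.

Let $\zeta_t=e^{t\mathcal L}\zeta_0$. In the inner product of Lemma 7, $\mathsf M\zeta$ is orthogonal to each $\partial_j\mu_*$. Poincaré's inequality and Lemma 7(ii) give
$$
\frac d{dt}\langle\zeta_t,\mathsf M\zeta_t\rangle=-\int\mu_*|\nabla(\mathsf M\zeta_t/\mu_*)|^2\le-c\|\mathsf M\zeta_t\|_2^2\le-c\langle\zeta_t,\mathsf M\zeta_t\rangle .
$$
Thus $\|\mathsf M\zeta_t\|_2\le Ce^{-ct}\|\zeta_0\|_2$. Integrating $\dot\zeta=\mathcal L\zeta$ yields $\sup_t\|\zeta_t\|_{H^{-2}}\le C\|\zeta_0\|_2$.

The operator $\mathcal L-\frac12\Delta$ maps $H^a$ boundedly into $H^{a-1}$ for every integer $a$. By Duhamel's formula, for $t\le1$,
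$$
\|e^{t\mathcal L}\|_{H^a\to H^a}\le C,\qquad\|e^{t\mathcal L}\|_{H^{a-1}\to H^a}\le Ct^{-1/2}. \tag{14}
$$
In particular $e^{\mathcal L}$ maps $H^{-s}$ boundedly into $L^2$. Hence
$$
\|\zeta\|_*:=\sup_{t\ge0}\|e^{t\mathcal L}\zeta\|_-
$$
is equivalent to $\|\zeta\|_-$ on mean-zero distributions, and $e^{\mathcal L}$ is a contraction for it.

*One nonlinear step.* Let $\nu$ be a probability measure and $l\le T$ an integer. Put $\nu_t=S_t^K\nu$ and $\zeta_t=\nu_t-\mu_{l+t}$, for $t\le\min(1,T-l)$. Then $\partial_t\zeta=\mathcal L\zeta-\operatorname{div}\mathfrak r$, where
$$
\mathfrak r=\zeta\,(K\nu_t-K^*\mu_*)+(\mu_{l+t}-\mu_*)K\zeta+\mu_*(K-K^*)\zeta .
$$
We use three facts. The kernels map $H^{-s}$ boundedly into $C^s$, and $K-K^*$ does so with norm at most $C\sigma$. Multiplication by a $C^s$ function is bounded on $H^{-s}$. Finally, $|\theta^0(t)-\theta_*|\le Cz(t)$. Together they give
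$$
\|\mathfrak r\|_-\le C\big(\sigma+z(l+t)+\|\zeta_t\|_-\big)\|\zeta_t\|_- .
$$
The bracket is bounded, since probability measures are bounded in $H^{-s}$. By (14) and the singular Gronwall lemma, $\|\zeta_t\|_-\le C\|\zeta_0\|_-$. Substituting this back into Duhamel's formula gives, for $l+1\le T$,
$$
\|\zeta_1\|_*\le\big(1+C_2\epsilon_l+C_2\|\zeta_0\|_*\big)\|\zeta_0\|_*,\qquad\epsilon_l=\sigma+z(l+1).
$$

*Iteration.* Let $e_l=\|\mu_l^N-\mu_l\|_*$ and $\xi_l=\|\mu_{l+1}^N-S_1^K\mu_l^N\|_*$. Then
$$
e_{l+1}\le(1+C_2\epsilon_l+C_2e_l)e_l+\xi_l .
$$
With sums over $0\le l<\lfloor T\rfloor$, put
$$
\Xi=e_0+\sum_l\xi_l,\qquad\Gamma=\exp\Big(C_2+C_2\sum_l\epsilon_l\Big).
$$
Lemma 4(b) gives $\mathbb E\Xi^2\le CT^2/N$. Since $z$ is increasing and at most one on $[0,T]$, (10) gives $\Gamma\le(2T)^C$.

If $\Gamma\Xi\le1/T$, induction shows that $e_l\le\Gamma\Xi$ for all $l\le T$. Otherwise $e_l\le C\le CT\Gamma\Xi$. In both cases $e_l\le CT\Gamma\Xi$, so $\mathbb Ee_l^2\le(2T)^C/N$. At intermediate times, combine Lemma 4(b) with the bound $\|\zeta_t\|_-\le C\|\zeta_0\|_-$. ∎

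## Appendix C. Proof of Applications

**Upper bound in Theorem 2.** Any subset of $\mathrm{Lip}(CB)$ has an $\eta$-net with $\log|\mathcal K_\eta|\le C\eta^{-2d}$. Taking $\eta=N^{-1/(2d+2)}$ gives $\mathcal E/N\le CTN^{-1/(d+1)}$. The first bound of Theorem 1 then gives the claim.

**Upper bound in Theorem 3.** Truncate the Fourier series at $|k|_1\le C\log^3(1/\eta)$ and discretise the remaining coefficients. This shows that $\mathcal G(B)$ has a net with $\log|\mathcal K_\eta|\le C\log^A(1/\eta)$, where $A=6d+1$. For $T\le N$, the choice $\eta=1/N$ gives $\mathcal E\le C\log^AN$. The two bounds of Theorem 1 become
$$
\mathcal R(h)\le Ce^{Ch}N^{-ce^{-Ch}},\qquad\mathcal R(h)\le Ce^{Ch}(\log N)^AT^{-c}.
$$
Take their geometric mean. The logarithm is absorbed by the inequality $(\log N)^AN^{-a}\le Ca^{-A}$ with $a=\frac c2e^{-Ch}$, which only changes the constants.

**The horizons.** Put $L=T+\log N$. In Theorem 2, $T$ is fixed, so the following argument covers both theorems.

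If $h\le c'\log L$, the upper bound on $\mathcal R(h)$ is at most
$$
CL^{Cc'}T^{-c}\exp\big(-cL^{-Cc'}\log N\big).
$$
One of $T$ and $\log N$ is at least $L/2$. For small $c'$, the display therefore tends to zero uniformly as $N\to\infty$. Hence $H_\varepsilon\ge c'\log L$ for large $N$.

Now let $h=C'\log L$ with $C'$ large. Then $e^{ch}T^{-C}\ge1$ and $N^{-Ce^{-ch}}\ge e^{-C}$. For large $N$, this $h$ lies in $[h_0,\gamma\log N]$ provided $T\le N^{\gamma'}$, where $\gamma'=\min\{\gamma,\gamma/(2C')\}$. The lower bounds give $\mathcal R(h)\ge ce^{-C}$. Hence $H_\varepsilon\le C'\log L$ for every $\varepsilon<ce^{-C}$. ∎
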